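\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\biboptions{numbers,sort&compress}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,topsep=3pt,itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PN}{\mathcal P(\mathbb N)}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Col}{Col}

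\begin{document}
\begin{frontmatter}
\title{Sobriety and completeness of definable dcpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Solovay's model, every core-compact dcpo that is meet-continuous or
second countable is sober. Hence, relative to an inaccessible cardinal,
Jia's question whether core-compact meet-continuous dcpos are sober is
independent of ZF+DC. In ZFC, we prove that a first countable or
core-compact Scott space is quasi-Polish as soon as it is analytic. Here
analytic cannot be replaced by coanalytic: we construct, without the full
axiom of choice, a coanalytic second countable meet-continuous dcpo that
is not sober.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:introduction}

The Scott space of a continuous or quasicontinuous dcpo is sober
\cite{CLD}, while that of a general dcpo may fail to be
\cite{Johnstone}. One would like to know which conditions on the Scott
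topology itself restore sobriety. Jia asked whether core-compactness and
meet-continuity together suffice \cite[Question~4.5.8]{Jia}, and Xu and
Zhao asked whether local compactness does \cite[Question~3.14]{XuZhao}.
Chen recently refuted the first implication with a second countable
example \cite{Chen}, and He refuted the second \cite{HeLC}. Both examples
are built by a transfinite recursion whose length is a cardinal
characteristic of the continuum. In the positive direction, sobriety is
known for locally compact dcpos that are second countable \cite{HeZhang}
or meet-continuous \cite{HeMC}, for countable core-compact dcpos
\cite{HeDongWang}, and, by a result of Chen, Kou and Yang reported in
\cite[Section~1]{HeLC}, for countable first countable dcpos.

We show that every counterexample to Jia's question depends on the axiom
of choice. In Solovay's model of ZF and dependent choice (DC), the
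implication
\[
 \text{core-compact and (meet-continuous or second countable)}
 \ \Longrightarrow\ \text{sober}
\]
holds for all dcpos (Theorem~\ref{thm:main}). In the meet-continuous case
there is no restriction on cardinality or weight. Together with Chen's
example, this makes the question independent of ZF+DC, relative to an
inaccessible cardinal. If there is a supercompact cardinal, it also
follows that every projective second countable core-compact Scott space
is sober.

For analytic Scott spaces we obtain more than sobriety, and ZFC suffices.
A second countable Scott space is analytic if and only if it is
quasi-Polish (Theorem~\ref{thm:analytic}), and an analytic Scott space is
second countable whenever it is first countable or core-compact. Thus
directed completeness of the order forces completeness of the topology.
Both questions above therefore have positive answers for analytic dcpos.
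The known sobriety theorems for countable dcpos and for second countable
locally compact dcpos listed above are special cases. One step further up,
everything changes: every coanalytic second countable \(T_1\) space is the
maximal point space of a coanalytic second countable meet-continuous dcpo
(Theorem~\ref{thm:model}), and such a dcpo need not be sober.

Three ingredients enter the proofs. The first turns a missing generic
point into an order-reversing ordinal rank of uncountable cofinality. It
is an abstract form of the argument of He and Zhang
\cite[Section~4]{HeZhang}. The second is a covering argument that yields
completeness. It is modelled on Christensen's theorem on analytic
hyperspaces \cite{Christensen} and on the theorem of Solecki and
Todorcevic that analytic basic orders are Polish \cite{ST}. The third
shows that core-compactness lets us transfer the rank to a Borel ccc
forcing, even if the dcpo has large weight. In Solovay's model such a
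forcing carries no rank of this kind.

\section{Preliminaries}\label{sec:preliminaries}

We follow \cite{CLD} for domain theory, \cite{Kechris} for descriptive set
theory and \cite{Jech} for forcing. Sections~\ref{sec:preliminaries},
\ref{sec:rank} and~\ref{sec:coanalytic}, and the lemmas of
Section~\ref{sec:sobriety}, use no choice beyond DC. We identify
\(n\in\NN\) with \(\{0,\dots,n-1\}\).

Topological terms applied to a dcpo \(P\) refer to its Scott space
\(\Sigma P\), whose lattice of open sets is \(\sigma(P)\). The dcpo is
\emph{sober} if each irreducible closed set has a greatest element. It is
\emph{meet-continuous} if \(x\) lies in the closure of
\(\dn x\cap\dn E\) whenever \(E\) is directed and \(x\leq\sup E\). A
subset \(D\) is \emph{lower dense} if \(\up(D\cap U)=U\) for every open
\(U\).

For open sets, \(V\ll U\) means that every open cover of \(U\) has a
finite subfamily covering \(V\). In that case:
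\begin{equation}\label{eq:filtered}
 \text{the intersection of a filtered family of closed sets meeting \(V\)
 meets \(U\).}
\end{equation}
The dcpo \(P\) is \emph{core-compact} if every open \(U\) is the union of
the open sets \(V\ll U\). Then \(\ll\) interpolates, and
\(\{U:V\ll U\}\) is Scott open in \(\sigma(P)\). Moreover, if \(V\ll U\),
some Lindel\"of open set lies between \(V\) and \(U\), namely the union of
a chain \(V\ll V_1\ll V_2\ll\cdots\ll U\).

A closed subset of \(P\) is a dcpo whose Scott topology is the subspace
topology. It inherits core-compactness, meet-continuity and second
countability from \(P\).

The set \(\PN\) carries its Scott topology, with basic open sets
\(\up t\) for finite \(t\), and the finer Cantor topology. The two have
the same Borel sets. A second countable dcpo with basis \((U_i)\) is
identified with its image under \(x\mapsto\{i:x\in U_i\}\). It is then a
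subspace of \(\Sigma\PN\), its order is inclusion, and its directed
suprema are unions. Every directed subset of \(\PN\) contains an
increasing sequence with the same union.

A space is \emph{analytic} if it is empty or a continuous image of
\(\NN^\NN\). For subspaces of \(\Sigma\PN\), this agrees with being
analytic in the Cantor topology. A space is \emph{coanalytic}, or
\emph{projective}, if it is homeomorphic to a subspace of \(\Sigma\PN\) of
that complexity. A subset of \(\PN\) is \(\mathbf\Pi^0_2\) if it is a
countable intersection of sets \((\PN\setminus O)\cup O'\) with \(O,O'\)
Scott open. Every Cantor-closed set has this form. A space is
\emph{quasi-Polish} if it is homeomorphic to a \(\mathbf\Pi^0_2\) subspace
of \(\Sigma\PN\). These are exactly the second countable spaces with a
Smyth-complete quasi-metric, and they are sober \cite{deBrecht}.

\section{A rank principle}\label{sec:rank}

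The first two lemmas are variants of \cite[Lemma~3.1]{HeMC} and
\cite[Lemmas~4.1 and~4.2]{HeZhang}.

\begin{lemma}\label{lem:point-finite}
Let \(U\) be an open subset of a dcpo \(P\), let \(x\in U\), and let
\((A_n)\) be a sequence of closed sets. If every neighbourhood of \(x\)
meets \(A_n\) for infinitely many \(n\), then some \(z\in U\) belongs to
\(A_n\) for infinitely many \(n\).
\end{lemma}

\begin{proof}
Suppose not. Choose \(m\) with \(x\notin A_n\) for all \(n\geq m\), and
consider the lower set \(C=(P\setminus U)\cup\bigcup_{n\geq m}A_n\). Let
\(E\subseteq C\) be directed with \(\sup E\in U\), and pick
\(e\in E\cap U\). The cofinal subset \(E\cap\up e\) lies in the union of
those \(A_n\), \(n\geq m\), that contain \(e\). This union is finite, so
it is closed and contains \(\sup E\). Thus \(C\) is closed. Its complement
is a neighbourhood of \(x\) that misses \(A_n\) for all \(n\geq m\), a
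contradiction.
\end{proof}

\begin{lemma}\label{lem:interior}
Let \(P\) be first countable or core-compact. If an open set \(U\) is
covered by upper sets \(T_0\subseteq T_1\subseteq\cdots\), then it is
covered by their interiors.
\end{lemma}

\begin{proof}
Suppose that \(x\in U\) lies in none of the interiors. If \(P\) is first
countable, choose \(x_n\notin T_n\) converging to \(x\). If \(P\) is
core-compact, choose \(V\ll U\) containing \(x\), and
\(x_n\in V\setminus T_n\). In both cases the sequence \((x_n)\) has a
cluster point in \(U\). Lemma~\ref{lem:point-finite}, applied to the sets
\(\dn x_n\), gives \(z\in U\) below infinitely many \(x_n\). Since \(z\)
belongs to some \(T_m\), we get \(x_n\in T_m\subseteq T_n\) for some
\(n\geq m\), a contradiction.
\end{proof}

Call a decreasing sequence of nonempty open sets \emph{shrinking} if every
nonempty open set contains one of its terms.

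\begin{proposition}\label{prop:rank}
Let \(P\) be a dcpo with no greatest element, let \((U_n)\) be a shrinking
sequence, and let \(D\) be lower dense. On the pairs \((z,n)\) with
\(z\in D\cap U_n\), put
\[
 (z',n+1)\prec(z,n)\quad\Longleftrightarrow\quad z\leq z'.
\]
Then \(\prec\) is well founded. There are \(k\in\NN\) and a limit ordinal
\(\theta\) of uncountable cofinality such that the \(\prec\)-rank
\(r(z)\) of \((z,k)\) defines an order-reversing map
\(r:D\cap U_k\to\theta\), and \(r[D\cap V]\) is cofinal in \(\theta\) for
every nonempty open \(V\subseteq U_k\).
\end{proposition}

\begin{proof}
An infinite \(\prec\)-descending sequence gives an increasing sequence in
\(P\) whose supremum belongs to all \(U_n\). That supremum would lie in
every nonempty open set, and so would be a greatest element. By DC,
\(\prec\) is well founded. Let \(\rho\) be its rank function. The
definition of \(\prec\) gives
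\[
 \begin{aligned}
 \rho(z,n)&\geq\rho(z',n)&&\text{if }z\leq z'\text{ in }D\cap U_n,\\
 \rho(z,n)&>\rho(z,n+1)&&\text{if }z\in D\cap U_{n+1}.
 \end{aligned}
\]
Hence the ordinals \(\theta_n=\sup\{\rho(z,n):z\in D\cap U_n\}\) do not
increase with \(n\). Choose \(k\geq1\) such that they have a constant
value \(\theta\) for \(n\geq k-1\). For \(z\in D\cap U_k\) we have
\(r(z)<\rho(z,k-1)\leq\theta\). Since the values of \(r\) have supremum
\(\theta\), this is a nonzero limit ordinal. A nonempty open
\(V\subseteq U_k\) contains some \(U_n\) with \(n\geq k\), and
\(r(z)\geq\rho(z,n)\) on \(D\cap U_n\). So \(r[D\cap V]\) is cofinal in
\(\theta\).

Suppose that an increasing sequence \((\alpha_n)\) is cofinal in
\(\theta\). Choose \(z_n\in D\cap U_{k+n}\) with \(r(z_n)\geq\alpha_n\).
The sequence \((z_n)\) converges to every point of \(P\). By
Lemma~\ref{lem:point-finite}, some \(z\in U_k\) lies below infinitely many
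\(z_n\), and lower density allows us to take \(z\in D\). Then
\(r(z)\geq\theta\), which is impossible.
\end{proof}

\section{Analytic dcpos}\label{sec:analytic}

\begin{theorem}\label{thm:analytic}
For a second countable dcpo \(P\), the following are equivalent:
\begin{enumerate}
\item\label{an:qp} \(\Sigma P\) is quasi-Polish;
\item\label{an:an} \(\Sigma P\) is analytic;
\item\label{an:dense} \(P\) has an analytic lower dense subset.
\end{enumerate}
\end{theorem}

\begin{proof}
Borel sets are analytic, so only \ref{an:dense}\(\Rightarrow\)\ref{an:qp}
needs an argument. Regard \(P\) as a subspace of \(\Sigma\PN\), and let
\(D\subseteq P\) be analytic and lower dense. For each finite
\(t\subseteq\NN\), we first construct a \(\mathbf\Pi^0_2\) set
\(G_t\supseteq P\) such that
\begin{equation}\label{eq:Gt}
 t\subseteq y\in G_t\quad\Longrightarrow\quad
 t\subseteq d\subseteq y\ \text{ for some }d\in D.
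\end{equation}

Put \(U=P\cap\up t\). If \(U\) is empty, let \(G_t=\PN\setminus\up t\).
Otherwise fix a surjection \(\varphi:\NN^\NN\to D\cap U\) that is
continuous for the Cantor topology. For a finite sequence \(s\) of natural
numbers, let
\[
 T_s=\{x\in P:\varphi(\beta)\subseteq x\text{ for some }\beta
       \text{ with }\beta(i)\leq s(i)\text{ for all }i<|s|\}.
\]
Lower density gives \(T_\varnothing=U\). Each \(T_s\) is the increasing
union of the upper sets \(T_{s^\frown m}\), \(m\in\NN\). By
Lemma~\ref{lem:interior},
\[
 \Int T_s\subseteq\bigcup_m\Int T_{s^\frown m},
\]
where interiors are taken in \(\Sigma P\). Choose Scott-open sets
\(O_s\subseteq\PN\) with \(O_s\cap P=\Int T_s\) and
\(O_\varnothing=\up t\). Let \(C\) be the Cantor closure of \(P\), and put
\[
 G_t=C\cap\bigcap_s\Bigl((\PN\setminus O_s)\cup
                         \bigcup_mO_{s^\frown m}\Bigr).
\]
This is a \(\mathbf\Pi^0_2\) set containing \(P\).

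To verify \eqref{eq:Gt}, let \(t\subseteq y\in G_t\). There is
\(\alpha\in\NN^\NN\) with \(y\in O_{\alpha|n}\) for every \(n\). Since
\(y\in C\) and \(O_{\alpha|n}\) is Cantor open, we can choose
\(x_n\in P\cap O_{\alpha|n}\) with \(x_n\cap n=y\cap n\). As
\(x_n\in T_{\alpha|n}\), there is \(\beta_n\) with
\(\varphi(\beta_n)\subseteq x_n\) and \(\beta_n(i)\leq\alpha(i)\) for
\(i<n\). The sequence \((\beta_n)\) is bounded in each coordinate, so a
subsequence converges to some \(\beta\). Inclusion is a Cantor-closed
relation, and therefore \(t\subseteq\varphi(\beta)\subseteq y\).

It remains to show that every \(y\in\bigcap_tG_t\) belongs to \(P\). The
set \(A=\{x\in P:x\subseteq y\}\) is closed in \(P\). By \eqref{eq:Gt},
the sets \(U_n=\{x\in A:y\cap n\subseteq x\}\) are nonempty, so they form
a shrinking sequence in \(A\). The set \(D\cap A\) is analytic and lower
dense in \(A\). If \(A\) had no greatest element,
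Proposition~\ref{prop:rank} would give an analytic well-founded relation
of uncountable rank. But every analytic well-founded relation has
countable rank \cite[Theorem~31.1]{Kechris}. So \(A\) has a greatest
element. It contains every \(y\cap n\), and hence equals \(y\).
\end{proof}

\begin{corollary}\label{cor:analytic}
An analytic Scott space of a dcpo is quasi-Polish, and hence sober, if it
is first countable or core-compact. In the second case it is also locally
compact.
\end{corollary}

\begin{proof}
The images of the basic open subsets of \(\NN^\NN\) form a countable
family \(\mathcal N\) such that each open \(U\) is a union of members
\(N_0,N_1,\ldots\) of \(\mathcal N\). By Lemma~\ref{lem:interior}, \(U\)
is the union of the sets \(\Int\up(N_0\cup\cdots\cup N_n)\). The interiors
of the sets \(\up\bigcup\mathcal F\), for finite
\(\mathcal F\subseteq\mathcal N\), therefore form a countable basis, and
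Theorem~\ref{thm:analytic} applies. Finally, sober core-compact spaces are
locally compact \cite[Section~V-5]{CLD}.
\end{proof}

Countable spaces are analytic, so this covers the countable cases recalled
in the introduction. The next corollary strengthens
\cite[Theorem~4.13]{HeZhang}, from which we take the use of minimal
points.

\begin{corollary}\label{cor:lc}
Every second countable locally compact dcpo \(P\) is quasi-Polish.
\end{corollary}

\begin{proof}
Let \(K\subseteq P\subseteq\PN\) be compact, and let \(K^*\) be its upper
closure in \(\PN\). If \(y\notin K^*\), then \(K\) is covered by finitely
many sets \(\up\{i\}\) with \(i\notin y\). Hence \(K^*\) is Cantor closed.
A point \(y\in K^*\) is minimal exactly when
\(y\setminus\{i\}\notin K^*\) for all \(i\in y\). So the minimal points
form a Borel subset \(M_K\) of \(K\). Every point of \(K^*\) contains a
member of \(M_K\): delete \(0,1,2,\ldots\) in turn whenever the result
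stays in \(K^*\).

For each pair of basic open sets \(V,U\) admitting a compact \(K\) with
\(V\subseteq K\subseteq U\), choose one such \(K\). By local compactness,
the union of the corresponding sets \(M_K\) is lower dense. It is Borel,
so Theorem~\ref{thm:analytic} applies.
\end{proof}

\section{A coanalytic non-sober dcpo}\label{sec:coanalytic}

We next show that Theorem~\ref{thm:analytic} is optimal. As in
\cite[Section~6]{Chen}, we adjoin increasing sequences that carry markers.
Here the marker of a sequence is a code for that same sequence, so no
marker has to be chosen.

\begin{theorem}\label{thm:model}
Let \(X\) be a subspace of \(\Sigma\PN\) that is closed under directed
unions. There is a second countable meet-continuous dcpo \(P\) that
contains \(X\) as an upper subspace and satisfies \(P=\dn X\). If \(X\) is
coanalytic, so is \(\Sigma P\).
\end{theorem}

\begin{proof}
Let \(\mathcal F\) be the set of closed subsets of \(\NN\times2^\NN\),
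ordered by reverse inclusion. Directed suprema are intersections. Assign
to \(F\in\mathcal F\) the set of compact open sets \(Q\) disjoint from
\(F\). There are countably many \(Q\), and this identifies \(\mathcal F\)
with a Cantor-closed subset of \(\PN\) that is closed under directed
unions. Let \(\tau\) be the topology induced by \(\Sigma\PN\). Its basic
open sets are \(\{F:F\cap Q=\varnothing\}\). Write \(0\) for the zero
sequence, and
\[
 \supp F=\{c\in2^\NN\setminus\{0\}:(n,c)\in F\text{ for some }n\}.
\]
The map \(x\mapsto\{(n,0):n\notin x\}\) is a topological embedding of
\(\Sigma\PN\) into \((\mathcal F,\tau)\), and preserves directed suprema.
We identify \(X\) with its image.

Fix a Borel bijection \(c\mapsto(F_k(c))_{k\in\NN}\) from
\(2^\NN\setminus\{0\}\) onto the set of sequences
\(F_0\supseteq F_1\supseteq\cdots\) in \(\mathcal F\). Put
\[
 R_k(c)=F_k(c)\cup\{(n,c):n\geq k\},\qquad
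 F_\infty(c)=\bigcap_kF_k(c)=\bigcap_kR_k(c).
\]
Let \(\mathcal S\) consist of \(X\) together with those \(F\) that equal
\(R_k(c)\) for exactly one pair \((k,c)\). Call the members of
\(\supp F_0(c)\) the \emph{predecessors} of \(c\). Say that \(c\) is
\emph{valid} if no infinite chain of predecessors starts at \(c\), and
\(F_\infty(c')\in\mathcal S\) holds for \(c'=c\) and for all iterated
predecessors \(c'\) of \(c\). Then \(c\) is valid exactly when
\(F_\infty(c)\in\mathcal S\) and all its predecessors are valid. On valid
codes the predecessor relation is well founded, and so assigns a rank to
each of them. Define
\[
 P=\{F\in\mathcal S:\text{every member of }\supp F\text{ is valid}\}.
\]
The set of points at which a Borel relation has exactly one witness is
coanalytic \cite[Theorem~18.11]{Kechris}. So if \(X\) is coanalytic, then
so are \(\mathcal S\), the set of valid codes, and \(P\).

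If \(c\) is valid, all members of \(\supp R_k(c)\) are valid, and \(c\) is
the unique one of largest rank. Also \(k\) is the least \(n\) with
\((n,c)\in R_k(c)\). An equation \(R_k(c)=R_l(c')\) therefore forces
\(c'\) to be valid and \((l,c')=(k,c)\). Consequently
\[
 P=X\cup\{R_k(c):c\text{ valid},\ k\in\NN\},
\]
and \(F_\infty(c)\in P\) for each valid \(c\). The points of \(X\) are
those with empty support, so \(X\) is an upper subset of \(P\). We have
\(R_k(c)\leq F_\infty(c)\), and \(F_\infty(c)\) either lies in \(X\) or
has a code of smaller rank. Induction gives \(P=\dn X\).

Let \(E\subseteq P\) be directed. If \(E\) meets \(X\), then
\(\bigcap E\in X\). Otherwise choose \(R_k(c)\in E\) with \(c\) of least
rank. Any \(R_l(c')\in E\) above it has \(c'\in\supp R_k(c)\), and hence
\(c'=c\). Thus \(\bigcap E\) is either some \(R_l(c)\) or
\(F_\infty(c)\). This proves that \(P\) is a dcpo whose directed suprema
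are intersections. In particular, relatively \(\tau\)-open sets are Scott
open.

Suppose that \(H_n\to H\) in \((P,\tau)\), and put
\(F_k=H\cup\bigcup_{n\geq k}H_n\). A point outside \(H\) has a compact
open neighbourhood that misses \(H\), and hence misses almost all \(H_n\).
So each \(F_k\) is closed and \(\bigcap_kF_k=H\). The code \(c\) of
\((F_k)\) is valid, and the points \(R_k(c)\in P\) satisfy
\begin{equation}\label{eq:chain}
 R_k(c)\leq H_k,\qquad R_k(c)\leq R_{k+1}(c),\qquad\sup_kR_k(c)=H.
\end{equation}
Hence every Scott-closed subset of \(P\) is sequentially \(\tau\)-closed.
Since \(\tau\) is second countable, the Scott topology of \(P\) is the
topology induced by \(\tau\).

Finally, let \(H\leq\sup E\) with \(E\subseteq P\) directed. An increasing
sequence \((H_n)\) in \(E\) with the same supremum converges to \(H\).
Then \eqref{eq:chain} exhibits \(H\) as the supremum of a chain in
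\(\dn H\cap\dn E\). Thus \(P\) is meet-continuous.
\end{proof}

\begin{corollary}\label{cor:coanalytic}
Every second countable \(T_1\) space is the maximal point space of a
second countable meet-continuous dcpo. There is a coanalytic second
countable meet-continuous dcpo that is not sober.
\end{corollary}

\begin{proof}
A second countable \(T_1\) space embeds in \(\Sigma\PN\) as an antichain
\(X\), and then \(X\) is the set of maximal points of the dcpo \(P\) in
Theorem~\ref{thm:model}. For the second claim, take
\(X=\{\NN\setminus\{n\}:n\in\NN\}\), which carries the cofinite topology.
Every nonempty open subset of \(P=\dn X\) meets \(X\), so any two of them
intersect. Thus \(P\) is irreducible, but it has infinitely many maximal
points.
\end{proof}

The first claim is a second countable version of the theorem of Zhao and
Xi that every \(T_1\) space has a dcpo model \cite{ZhaoXi}.

\section{The boundedness principle}\label{sec:boundedness}

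All the set theory needed for the main theorem is contained in one
statement.

\begin{definition}
A \emph{Borel preorder} is a Borel set \(N\subseteq\NN^\NN\) with a Borel
map \(b\mapsto\hat b\) from \(N\) to \(\PN\). We write \(b\preceq c\) if
\(\hat b\subseteq\hat c\), and put \(a_G=\bigcap_{c\in G}\hat c\) for
nonempty \(G\subseteq N\). The preorder is \emph{admissible} if, whenever
a sequence \((b_n)\) in \(N\) converges to a point of \(N\), there are
\(m\neq n\) such that \(b_m\) and \(b_n\) have a common lower bound in
\(N\).
\end{definition}

The \emph{boundedness principle} is the following assertion.
\begin{enumerate}[label=\textup{(B)}]
\item If \(N\) is an admissible Borel preorder and \(f:\PN\to\Ord\) is
order-reversing, there is a countable family \(\mathcal G\) of nonempty
filtered subsets of \(N\) such that each \(b\in N\) satisfies
\(f(\hat b)\leq f(a_G)\) for some \(G\in\mathcal G\).
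\end{enumerate}

Let \(\kappa\) be an inaccessible cardinal, and let \(H\) be generic for
the L\'evy collapse \(\Col(\omega,{<}\kappa)\). By \emph{Solovay's model}
we mean the inner model \(L(\RR)\) of this generic extension. It satisfies
ZF+DC \cite[Chapter~26]{Jech}; the construction is due to Solovay
\cite{Solovay}.

\begin{proposition}\label{prop:solovay}
The principle \textup{(B)} holds in Solovay's model.
\end{proposition}

We postpone the proof to the appendix. No forcing is used in the next
section.

\section{Sobriety of core-compact dcpos}\label{sec:sobriety}

For open sets, write \(W'\lhd W\) if \(\varnothing\neq W'\ll W\) and any
two points of \(W'\) have a common lower bound in \(W\). A \emph{normal
sequence} is a sequence \(b=(W_n)\) of open sets with
\(W_{n+1}\lhd W_n\) for all \(n\). For such a sequence, put
\[
 B_b=\{z\in P:\text{every neighbourhood of \(z\) contains some }W_n\}.
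\]
Part \ref{nor:local} of the next lemma is close to
\cite[Lemma~5.4]{HeMC}. We give a proof that uses only DC.

\begin{lemma}\label{lem:normal}
Let \(P\) be core-compact and meet-continuous.
\begin{enumerate}
\item\label{nor:local}
Each point of an open set \(U\) lies in a Lindel\"of open set
\(W\lhd U\).
\item\label{nor:limit}
If \(b=(W_n)\) is normal, then \(B_b\) is closed and meets every \(W_n\).
Every point of \(B_b\) lies below every point of \(\bigcap_nW_n\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(y\in P\), put \(U_y=\up(U\cap\dn y)\). Suppose that \(E\) is
directed and \(\sup E\in U_y\). Choose \(u\in U\) below \(y\) and
\(\sup E\). By meet-continuity, \(U\) meets \(\dn u\cap\dn E\), so \(E\)
meets \(U_y\). Hence \(U_y\) is open. Since \(z\in U_y\) is equivalent to
\(y\in U_z\), the map \(y\mapsto U_y\) from \(P\) to \(\sigma(P)\)
preserves directed suprema.

Given \(x\in U\), choose an open \(O\) with
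\(x\in O\ll U_x\subseteq U\). Then \(V=\{y\in O:O\ll U_y\}\) is an open
neighbourhood of \(x\). For \(y,z\in V\) we have \(z\in O\subseteq U_y\),
so \(V\lhd U\). Any Lindel\"of open neighbourhood of \(x\) inside \(V\)
now proves \ref{nor:local}.

The complement of \(B_b\) is the union of the open sets that contain no
term of \(b\). Hence \(B_b\) is closed. If it misses \(W_k\), then
finitely many of these open sets, say \(O_1,\dots,O_m\), cover
\(W_{k+1}\). Choose \(x_i\in W_{k+m}\setminus O_i\). Taking common lower
bounds \(m-1\) times gives a point of \(W_{k+1}\) below all the \(x_i\).
It belongs to no \(O_i\), a contradiction. Finally, if \(z\in B_b\) and
\(y\in\bigcap_nW_n\), every neighbourhood of \(z\) contains \(y\), so
\(z\leq y\).
\end{proof}

The following lemma transfers an ordinal rank on a dcpo to a Borel
preorder.

\begin{lemma}\label{lem:bounded}
Assume \textup{(B)}. Let \(P\) be a core-compact dcpo that is
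meet-continuous or second countable. Let \(\varnothing\neq V\ll U\) be
open, and let \(r:U\to\Ord\) be order-reversing. Then there is a countable
\(S\subseteq U\) such that each \(y\in V\) satisfies \(r(y)\leq r(z)\) for
some \(z\in S\).
\end{lemma}

\begin{proof}
Choose Lindel\"of open sets with \(V\subseteq V'\ll U'\subseteq U\). We
shall construct a countable family \(\mathcal U\) of open sets, an
admissible Borel preorder \(N\) with \(\hat b\subseteq\mathcal U\) for
\(b\in N\), and closed sets \(C_b\subseteq P\) for \(b\in N\). Here
\(\mathcal U\) is identified with a subset of \(\NN\). Writing
\(\pi(x)=\{W\in\mathcal U:x\in W\}\), we require:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{req:closed}
each \(C_b\) meets \(V'\), one has \(\pi(z)\subseteq\hat b\) for
\(z\in C_b\), and \(b\preceq c\) implies \(C_b\subseteq C_c\);
\item\label{req:cover}
for each \(y\in V'\) there is \(b\in N\) with \(\hat b\subseteq\pi(y)\);
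\item\label{req:section}
for each \(z\in U'\) there is \(z'\in U\) that lies below every \(y\in P\)
with \(\pi(z)\subseteq\pi(y)\).
\end{enumerate}

Given these data, define an order-reversing map by
\[
 f(a)=\sup\{r(y):y\in V,\ a\subseteq\pi(y)\},
\]
and take \(\mathcal G\) from (B). For \(G\in\mathcal G\), condition
\ref{req:closed} and \eqref{eq:filtered} give a point
\(z\in U'\cap\bigcap_{c\in G}C_c\), and then \(\pi(z)\subseteq a_G\). By
\ref{req:section}, some \(z_G\in U\) lies below every \(y\) with
\(a_G\subseteq\pi(y)\). Hence \(f(a_G)\leq r(z_G)\). For \(y\in V\),
choose \(b\) as in \ref{req:cover}. Then, for some \(G\in\mathcal G\),
\[
 r(y)\leq f(\hat b)\leq f(a_G)\leq r(z_G).
\]
So \(S=\{z_G:G\in\mathcal G\}\) is as required. We now construct the data.

\emph{The meet-continuous case.}
By Lemma~\ref{lem:normal}\ref{nor:local}, every Lindel\"of open set \(W\)
is covered by countably many Lindel\"of open sets \(W'\lhd W\). Start from
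\(V'\) and \(U'\), and repeat this step \(\omega\) times. We obtain a
countable family \(\mathcal U\) containing \(V'\) and \(U'\) in which
every \(W\) is the union of the members \(W'\lhd W\). Consequently, if
\(x\in W\in\mathcal U\), there is a normal sequence in \(\mathcal U\) that
starts at \(W\) and whose terms all contain \(x\). We say that it
\emph{passes through} \(x\).

Let \(N\) be the set of normal sequences in \(\mathcal U\) starting at
\(V'\). It is a closed subset of \(\mathcal U^\NN\). For
\(b=(W_n)\in N\), put
\[
 \hat b=\{W\in\mathcal U:W\supseteq W_n\text{ for some }n\},
 \qquad C_b=B_b.
\]
If \(b\preceq c\), every term of \(b\) contains a term of \(c\), so
\(B_b\subseteq B_c\). The rest of \ref{req:closed} follows from
Lemma~\ref{lem:normal}\ref{nor:limit} and the definition of \(B_b\). For
\ref{req:cover}, take a member of \(N\) passing through \(y\). For
\ref{req:section}, take a normal sequence \(d\) in \(\mathcal U\) that
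starts at \(U'\) and passes through \(z\), and choose
\(z'\in B_d\cap U'\). If \(\pi(z)\subseteq\pi(y)\), then \(y\) belongs to
all terms of \(d\), so \(z'\leq y\).

A convergent sequence in \(N\) has two terms \(b,c\) with the same entry
\(W_1\). Choose points in \(B_b\cap W_1\) and \(B_c\cap W_1\), and a
common lower bound \(w\in V'\) of them. Then \(w\in B_b\cap B_c\). By
\ref{req:cover} and \ref{req:closed}, some \(d\in N\) satisfies
\(\hat d\subseteq\pi(w)\subseteq\hat b\cap\hat c\). Hence \(N\) is
admissible.

\emph{The second countable case.}
Let \(\mathcal U\) be a countable basis that contains \(\varnothing\),
\(V'\) and \(P\), and is closed under finite unions and intersections. Let
\(N\subseteq2^{\mathcal U}\) be the set of prime filters \(p\) of
\(\mathcal U\) such that \(V'\in p\), and such that for each \(W\in p\)
some \(W'\in p\) satisfies \(W'\ll W\). This is a Borel set. Put
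\[
 \hat p=p,\qquad C_p=P\setminus\bigcup\{W\in\mathcal U:W\notin p\}.
\]
A set \(W\in\mathcal U\) meets \(C_p\) exactly when \(W\in p\). Indeed, if
\(W\in p\) missed \(C_p\), a member \(W'\ll W\) of \(p\) would be covered
by finitely many sets outside \(p\), contrary to primeness. This gives
\ref{req:closed}. Core-compactness gives \(\pi(y)\in N\) for \(y\in V'\),
which proves \ref{req:cover}. In \ref{req:section} take \(z'=z\).

If \(p_n\to p\) in \(N\), choose \(x\in C_p\cap V'\). Each basic
neighbourhood of \(x\) belongs to \(p\), hence to almost all \(p_n\), and
so meets almost all \(C_{p_n}\). By Lemma~\ref{lem:point-finite}, some
\(z\in V'\) lies in \(C_{p_m}\cap C_{p_n}\) with \(m\neq n\). Then
\(\pi(z)\in N\) is below \(p_m\) and \(p_n\). Thus \(N\) is admissible.
\end{proof}

\begin{lemma}\label{lem:top}
Assume \textup{(B)}. Let \(P\) be a core-compact dcpo that is
meet-continuous or second countable. If \(P\) has a shrinking sequence,
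then it has a greatest element.
\end{lemma}

\begin{proof}
Otherwise Proposition~\ref{prop:rank}, with \(D=P\), gives an
order-reversing map \(r:U_k\to\theta\). Choose a nonempty open
\(V\ll U_k\). The set \(r[V]\) is cofinal in \(\theta\), so
Lemma~\ref{lem:bounded} gives a countable cofinal subset of \(\theta\).
This contradicts the choice of \(\theta\).
\end{proof}

\begin{theorem}\label{thm:main}
In \textup{ZF+DC+(B)}, and in particular in Solovay's model, every
core-compact dcpo that is meet-continuous or second countable is sober.

Consequently, if \textup{ZFC} with an inaccessible cardinal is consistent,
then the statement that every core-compact meet-continuous dcpo is sober
is independent of \textup{ZF+DC}.
\end{theorem}

\begin{proof}
The hypotheses pass to closed subsets. So we may assume that \(P\) itself
is irreducible, and we must find a greatest element. If \(P\) is second
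countable, enumerate the nonempty members of a countable basis. The
intersections of the initial segments of this list form a shrinking
sequence, and Lemma~\ref{lem:top} applies.

Suppose that \(P\) is meet-continuous. We build a directed set that meets
every nonempty open set, as in \cite[Theorem~3.2]{HeZhang}. Let
\(b=(W_n)\) be any normal sequence in \(P\). By
Lemma~\ref{lem:normal}\ref{nor:limit} and the definition of \(B_b\), the
sets \(B_b\cap W_n\) form a shrinking sequence in the closed set \(B_b\).
By Lemma~\ref{lem:top}, \(B_b\) has a greatest element \(h_b\). Each
\(W_n\) is an upper set meeting \(B_b\), so it contains \(h_b\). Hence
\(h_b\) is the least element of \(\bigcap_nW_n\), again by
Lemma~\ref{lem:normal}\ref{nor:limit}.

Let \(E\) be the set of all the points \(h_b\). By
Lemma~\ref{lem:normal}\ref{nor:local} and DC, every nonempty open set is
the first term of a normal sequence, and so meets \(E\). Let \(b=(W_n)\)
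and \(c=(W'_n)\) be normal. Since \(P\) is irreducible, we can choose
recursively
\[
 W''_0=W_0\cap W'_0,\qquad
 W''_{n+1}\lhd W''_n\cap W_{n+1}\cap W'_{n+1}.
\]
The sequence \(d=(W''_n)\) is normal, and \(h_d\) belongs to all \(W_n\)
and all \(W'_n\). Thus \(h_b,h_c\leq h_d\), and \(E\) is directed. Its
supremum lies in every nonempty open set, so it is the greatest element of
\(P\).

By Proposition~\ref{prop:solovay}, the statement in the second assertion
holds in Solovay's model. It fails in every model of ZFC by
\cite[Theorem~6.4]{Chen}. This proves independence.
\end{proof}

\begin{corollary}\label{cor:projective}
Assume \textup{ZFC}, and suppose that there is a supercompact cardinal, or
that the universe is obtained by the L\'evy collapse of an inaccessible
cardinal. Then every projective second countable core-compact dcpo is
sober.
\end{corollary}

\begin{proof}
If there is a supercompact cardinal, \(L(\RR)\) is elementarily equivalent
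to Solovay's model \cite{ShelahWoodin}. So in both cases the first
assertion of Theorem~\ref{thm:main} holds in \(L(\RR)\). Represent the
dcpo as a projective subspace \(P\) of \(\Sigma\PN\), so that
\(P\in L(\RR)\). Open subsets of \(P\), sequences of points and sequences
of open sets are coded by reals, and hence belong to \(L(\RR)\). Scott
openness in \(P\) can be tested on increasing sequences, and \(\ll\) on
countable covers. Therefore \(L(\RR)\) computes the same topology and the
same relation \(\ll\). It follows that \(P\) is sober in \(L(\RR)\), and
hence sober.
\end{proof}

\begin{remark}
Corollary~\ref{cor:coanalytic} is a theorem of ZF+DC, so core-compactness
cannot be omitted from Theorem~\ref{thm:main}, even if both other
hypotheses hold. We do not know whether Solovay's model contains a
non-sober core-compact dcpo that is neither meet-continuous nor second
countable. The ZFC example of \cite{HeLC} is of this kind. We also do not
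know whether the inaccessible cardinal is needed.
\end{remark}

\appendix
\section{Proof of the boundedness principle}\label{app:boundedness}

In this appendix \(\mathbf V\) is the ground model, and we work in the
L\'evy extension \(\mathbf V[H]\). We use the following standard facts
\cite[Chapters~25 and~26]{Jech}. Let \(X\) be a countable set of ordinals
in \(\mathbf V[H]\).
\begin{itemize}
\item \(\mathbf V[H]\) is a \(\Col(\omega,{<}\kappa)\)-generic extension
of \(\mathbf V[X]\), and \(\mathbf V[X]\) contains only countably many
reals and sets of reals.
\item A statement with parameters in \(\mathbf V[X]\) holds in
\(\mathbf V[H]\) exactly when every condition of
\(\Col(\omega,{<}\kappa)\) forces it over \(\mathbf V[X]\).
\item \(\mathbf\Pi^1_2\) statements are absolute between inner models
containing their parameters (Shoenfield's theorem).
\end{itemize}
The passage from a generic filter over a larger model to one over a
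smaller model, used below, is the usual argument for Souslin ccc forcing
\cite{JudahShelah}.

\begin{proof}[Proof of Proposition~\ref{prop:solovay}]
Let \(N\) and \(f\) be as in (B), with \(N\neq\varnothing\) and
\(f\in L(\RR)\). Choose a real \(u\) that codes \(N\) and the map
\(b\mapsto\hat b\), and such that \(f\) is definable from \(u\) and
ordinals. Put \(M=\mathbf V[u]\), and regard \(N^M=N\cap M\) as a forcing
in \(M\), with smaller conditions being stronger. Admissibility is a
\(\Pi^1_2(u)\) statement, so it holds in \(M\). Every uncountable subset
of \(\NN^\NN\) contains a sequence of distinct points converging to a
point of that subset. Hence \(N^M\) is ccc in \(M\).

We first show that \(f(a_G)\) takes only countably many values as \(G\)
ranges over the \(M\)-generic filters on \(N^M\) in \(\mathbf V[H]\). For
such a filter, \(M[G]\) has the form \(\mathbf V[X]\) with \(X\) a
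countable set of ordinals. So the equation \(f(a_G)=\xi\) is equivalent to
the assertion, made in \(M[G]\), that the L\'evy collapse forces it. If
this assertion holds, some \(p\in G\) forces it over \(M\). Every
\(M\)-generic filter in \(\mathbf V[H]\) containing \(p\) then gives the
same value \(\xi\). Since \(N^M\) is countable, the claim follows.

Next let \(b\in N\). We find an \(M\)-generic filter \(G\) with
\(a_G\subseteq\hat b\). Put \(M'=\mathbf V[u,b]\). As \(M'\) contains only
countably many dense subsets of \(N^{M'}\), there is an \(M'\)-generic
filter \(G'\) on \(N^{M'}\) with \(b\in G'\). Let \(G=G'\cap M\).

A maximal antichain of \(N^M\) that belongs to \(M\) is countable in
\(M\). The statement that every member of \(N\) is compatible with one of
its terms is \(\mathbf\Pi^1_2\), and so remains true in \(M'\). Hence
\(G\) meets this antichain, and therefore meets every dense open subset of
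\(N^M\) in \(M\). Compatibility is \(\mathbf\Sigma^1_1\), so any two
members \(p,q\) of \(G\) are compatible in \(N^M\). The conditions that
lie below both of them, or are incompatible with one of them, form a dense
open set in \(M\). Thus \(p\) and \(q\) have a lower bound in \(G\). This
shows that \(G\) is an \(M\)-generic filter.

Fix \(i\in\NN\setminus\hat b\). In \(M\), the conditions \(p\) satisfying
\[
 i\notin\hat p\qquad\text{or}\qquad
 i\in\hat q\ \text{ for all }q\preceq p
\]
form a dense open set. Choose such a \(p\) in \(G\). The second
alternative is \(\mathbf\Pi^1_1\), so it would persist in \(M'\). There
\(p\) and \(b\) have a common lower bound \(q\), which would give
\(i\in\hat q\subseteq\hat b\). Hence \(i\notin\hat p\), and so
\(i\notin a_G\). We have proved \(a_G\subseteq\hat b\), and consequently
\(f(\hat b)\leq f(a_G)\).

Finally, let \(\mathcal G\) contain one \(M\)-generic filter for each of
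the countably many values \(f(a_G)\). It is a countable family of
countable sets of reals, so it is coded by a real and is countable in
\(L(\RR)\). This family witnesses (B).
\end{proof}

\end{document}
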